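\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}[1]{\|#1\|_{H^{-1}}^2}

\title{Micelles as global minimisers in a copolymer-homopolymer blend model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine structures of least energy per unit mass in a sharp-interface Ohta-Kawasaki model for blends of asymmetric diblock copolymers and homopolymers, in two and three dimensions. If the ratio $\zeta$ of the block volumes is at least an explicit threshold $\zeta_*$ (about $7.58$ in the plane, $18+9\sqrt6$ in space), these structures are exactly the disjoint unions of equal spherical micelles. This proves a conjecture of Du, Scott and Xu in that range. If a second homopolymer is allowed to fill the core, then below the threshold the optimal structures are spherical monolayers with explicit radii. We prove this for all $1<\zeta\le\zeta_*$ in the plane, and for $1<\zeta\le4$ and $\zeta=\zeta_*$ in space. Both results are sharp isoperimetric inequalities, with no restriction on the shape, topology or mass of the competitors.

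As by-products we find that the round-cell approximation is a rigorous lower bound for copolymer melts in an explicit range of compositions, and we obtain a new proof that balls minimise the energy per unit volume in the liquid drop model.
\\[2\jot]
\textbf{Keywords:} block copolymers, copolymer-homopolymer blends, micelles, spontaneous curvature, nonlocal isoperimetric problem, obstacle problem\\[2\jot]
\textit{Mathematics Subject Classification (2020):} 49Q10, 49Q20, 35R35, 82D60
\end{abstract}

\section{Introduction}

\subsection{Sheets, rods and spheres}

Molecules made of two mutually repelling parts assemble in solution into aggregates that are of molecular size in one, two or three directions: sheets, rods and spheres. The relative size of the two parts decides which of these appears~\cite{Safran}. Such predictions are usually obtained by comparing a short list of candidates, or by testing the linear stability of one of them. Neither method excludes a better structure of some other shape.

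In this paper we compare spherical aggregates with \emph{all} other structures, in a variational model for diblock copolymers dissolved in homopolymer.

\subsection{Diblock copolymers and blends}

A diblock copolymer is a chain formed by a U-block and a V-block. We write $\zeta$ for the volume of the V-block divided by that of the U-block, and we take $\zeta>1$. The solvent is a homopolymer, the 0-phase, which repels the U-blocks and has no surface tension with the V-blocks. In the sharp-interface theory of Choksi and Ren~\cite{CR05} the energy is then
\[
\F(E,u,v)=d_{uv}\,P(E)+\Hm{u-v/\zeta}.
\]
Here $u$ and $v$ are the volume fractions of the two blocks, $E$ is the region occupied by monomers of type U, $P(E)$ is its perimeter, and $d_{uv}>0$. The $H^{-1}$-norm accounts for the bond between the blocks. We call $M=\int u=\zeta^{-1}\int v$ the mass.

We use two admissible classes. In the class $\K_1$ the 0-phase is the only homopolymer, so that $u=\one_E$. For $\zeta=1$ this is the functional of van Gennip and Peletier~\cite{GP08,GP09} with $c_u=d_{uv}$ and $c_0=c_v=0$. In the larger class $\K_2$ a second homopolymer, made of U-monomers, is freely available, and we only require $u\le\one_E$. This describes a copolymer monolayer between `oil' and `water'.

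\subsection{From layers to micelles}

For $\zeta=1$, van Gennip and Peletier characterised the one-dimensional minimisers and showed that the minimal energy grows linearly with the mass~\cite{GP08}. They also determined when straight mono- and bilayers are linearly stable~\cite{GP09}. Bonacini and Kn\"upfer~\cite{BK16} proved that in $\R^3$ minimisers exist and are bounded for every mass, and that for \emph{small} mass the minimiser is a single micelle.

The selection of a morphology is a question about \emph{large} mass. Du, Scott and Xu~\cite[Section~2.3]{DSX} studied it for general $\zeta$ in the class $\K_1$. They conjectured that in $\R^3$ the minimal energy per unit mass converges to that of a bilayer for $\zeta$ up to about $1.82$, of a cylindrical micelle up to about $3.65$, and of a spherical micelle for all larger $\zeta$. We know of no earlier proof for any $\zeta\ne1$. Two recent results settle related problems at the ends of this range. Reggiani~\cite{Reg26} proved that lamellae are optimal in symmetric melts, where $\zeta=1$ and there is no homopolymer. Chodosh and Gianocca~\cite{CG26} solved the liquid drop problem, which is the formal limit $\zeta=\infty$.

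\subsection{Global minimisers in two and three dimensions}

We work in $X=\R^N$ or in a flat $N$-dimensional torus $X$, with $N\in\{2,3\}$. The energy per unit mass is governed by the scale-invariant quotient
\[
\I(E,u,v):=\frac{P(E)^2\,\Hm{u-v/\zeta}}{M^3}.
\]
The \emph{spherical monolayer} with radius $R$ and filling fraction $\alpha\in(0,1]$ is given by $E=B_R$ and
\[
u=\one_{\{(1-\alpha)R^N<|z|^N<R^N\}},\qquad v=\one_{\{R^N<|z|^N<(1+\zeta\alpha)R^N\}}.
\]
For $\alpha=1$ it is a \emph{micelle} and belongs to $\K_1$. By a disjoint union of monolayers we mean a finite union in which the open balls bounded by the outer spheres are disjoint. A monolayer, or a disjoint union of congruent ones, has quotient
\begin{equation}\label{eq:I}
I(\alpha,\zeta):=\int_0^1(1-\tau)^2\Bigl[(1-\alpha\tau)^{\frac2N-2}+\zeta(1+\zeta\alpha\tau)^{\frac2N-2}\Bigr]d\tau .
\end{equation}
This function has a unique minimiser $\alpha_\zeta\in(0,1]$, and $\alpha_\zeta=1$ iff $\zeta\ge\zeta_*$ (Lemma~\ref{lem:alpha}). The threshold is
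\begin{equation}\label{eq:zetastar}
\begin{aligned}
N=2:&\quad \zeta_*\approx7.58,\ \text{the positive root of }(3+\zeta)\log(1+\zeta)=3\zeta,\\
N=3:&\quad \zeta_*=18+9\sqrt6\approx40.05 .
\end{aligned}
\end{equation}

\begin{theorem}\label{th:micelle}
Let $\zeta\ge\zeta_*$. Then $\I\ge I(1,\zeta)$ on $\K_1$. In $\R^N$ equality holds iff $(E,u,v)$ is a disjoint union of congruent micelles.
\end{theorem}

Below the threshold the second homopolymer swells the micelles.

\begin{theorem}\label{th:shell}
Let $1<\zeta\le\zeta_*$. If $N=3$, assume in addition that $\zeta\le4$ or $\zeta=\zeta_*$. Then $\I\ge I(\alpha_\zeta,\zeta)$ on $\K_2$. In $\R^N$ equality holds iff $(E,u,v)$ is a disjoint union of congruent spherical monolayers with filling fraction $\alpha_\zeta$.
\end{theorem}

The inequality of arithmetic and geometric means gives $\F/M\ge3(d_{uv}^2\I/4)^{1/3}$, with equality iff $d_{uv}P(E)=2\Hm{u-v/\zeta}$. The two theorems therefore identify the minimisers of $\F$.

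\begin{corol}\label{cor:energy}
In the situation of either theorem, let $X=\R^N$ and $I=I(\alpha_\zeta,\zeta)$. Then
\[
\F\ge3\bigl(d_{uv}^2I/4\bigr)^{1/3}M ,
\]
with equality iff $(E,u,v)$ is a disjoint union of monolayers with filling fraction $\alpha_\zeta$ and radius
\[
R=\frac N{\alpha_\zeta}\Bigl(\frac{d_{uv}}{2I}\Bigr)^{1/3}.
\]
Whenever $M$ is an integer multiple of the mass of one such monolayer, these unions are the only minimisers with mass $M$. As $M\to\infty$ the infimum of $\F/M$ at mass $M$ tends to $3(d_{uv}^2I/4)^{1/3}$.
\end{corol}

The last statement follows by using congruent monolayers whose radius tends to $R$. For $N=3$ and the class $\K_1$ it is the conjecture of~\cite{DSX} for $\zeta\ge\zeta_*$. We do not reach the conjectured threshold $3.65$; Section~\ref{sec:open} explains why.

\subsection{Method of proof}

By duality, Theorem~\ref{th:shell} is an upper bound for a double obstacle problem in terms of $P(E)$. If this bound failed, a worst set $E$ would exist, and on its boundary the mean curvature would be an affine function of the potential. We compare the potential with the profile of the optimal monolayer, transplanted to the parallel surfaces of $\partial E$. This comparison loses an amount that is quadratic in the deviation of the mean curvature from its optimal value. But the same deviation forces the potential away from the profile, and the resulting gain is larger than the loss.

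Theorem~\ref{th:micelle} then follows from the case $\zeta=\zeta_*$ and a monotonicity property. If a micelle is better than a given competitor at one block ratio, it remains better at all larger ones.

Several ingredients have a history. Test functions of the distance to the boundary go back to Makai and P\'olya (see~\cite{Pol60}), and the Jacobian estimate is that of Heintze and Karcher~\cite{HK78}. The link between screening and the obstacle problem is used in~\cite{BKR16}. The idea of combining the Euler-Lagrange equation with a capacitary potential comes from~\cite{CG26}; here a radial capacitary potential enters in the case $N=3$, $\zeta=\zeta_*$. The monotonicity rests on Weinberger's subharmonic function~\cite{Wei71} and Sakai's quadrature inequality~\cite{Sak82}.

\subsection{Structure of this paper}

Section~\ref{sec:def} fixes the setting and describes the optimal monolayer. Section~\ref{sec:dual} introduces the dual problem and derives its stationarity conditions. Theorem~\ref{th:shell} is proved in Section~\ref{sec:opt}, up to one inequality for a function of a real variable that is checked in Appendix~\ref{app:details}. Section~\ref{sec:mono} contains the monotonicity and the proof of Theorem~\ref{th:micelle}. Section~\ref{sec:disc} discusses consequences and open questions.

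\section{Definitions and conventions}\label{sec:def}

\subsection{Problem setting}

Throughout, $n:=N-1$ and $b:=1/\zeta$. We write $a_+=\max(a,0)$, and sets are identified up to null sets.

\begin{definition}
For a bounded function $\rho$ with compact support,
\[
\Hm{\rho}:=\sup\Bigl\{2\int_X\rho\,\phi-\int_X|\nabla\phi|^2:\ \phi\in H^1(X)\text{ with compact support}\Bigr\}.
\]
\end{definition}
If $\int\rho=0$ this equals $\int\rho\,G*\rho$, where $G$ is the Green's function of $-\Delta$.

\begin{definition}
The class $\K_2$ consists of the triples $(E,u,v)$ in which $E\subset X$ has finite perimeter, $E$ or $X\setminus E$ is bounded, and $u,v$ are compactly supported functions with
\[
0\le u\le\one_E,\qquad0\le v\le1-\one_E,\qquad b\int v=\int u=:M>0 .
\]
The class $\K_1$ consists of those triples for which $u=\one_E$.
\end{definition}
Allowing values between $0$ and $1$ only strengthens the theorems.

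\subsection{Spherical monolayers}\label{sec:shells}

Consider the monolayer with $R=1$. Its inner and outer radii and the widths of its two layers are
\[
x=(1-\alpha)^{1/N},\qquad y=(1+\zeta\alpha)^{1/N},\qquad k=1-x,\qquad \ell=y-1 .
\]
Let $\phi_*(r)$ be the radial solution of $-\Delta\phi_*=u-bv$ that vanishes for $r\ge y$. It is constant for $r\le x$, and $p:=-\phi_*'$ is given by
\[
p(r)=\frac{r^N-x^N}{Nr^n}\quad(x\le r\le1),\qquad p(r)=b\,\frac{y^N-r^N}{Nr^n}\quad(1\le r\le y).
\]
We put
\[
m:=\phi_*(x),\qquad g:=\phi_*(1),\qquad q:=p(1)=\frac\alpha N,\qquad\sigma:=\int_x^yp^2r^n\,dr .
\]
Thus $q$ is the mass and $\sigma$ the nonlocal energy per unit area of $\partial E$. Let $\theta(\tau)$ denote the square bracket in~\eqref{eq:I}. Substituting $r^N=1-\alpha\tau$ in the inner layer and $r^N=1+\zeta\alpha\tau$ in the outer one gives
\begin{equation}\label{eq:sigma}
\sigma=q^3I(\alpha,\zeta),\qquad m=q^2\int_0^1(1-\tau)\,\theta\,d\tau .
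\end{equation}
In particular the quotient of the monolayer is $I(\alpha,\zeta)$. Since $\phi_*$ vanishes outside, disjoint monolayers do not interact.

\begin{lemma}\label{lem:alpha}
The function $I(\cdot,\zeta)$ has a unique minimiser $\alpha_\zeta\in(0,1]$. It equals $1$ iff $\zeta\ge\zeta_*$, and $\partial_\alpha I(\alpha_\zeta,\zeta)=0$ for $1<\zeta\le\zeta_*$.
\end{lemma}

\begin{proof}
The function is strictly convex, and
\begin{equation}\label{eq:Xi}
\partial_\alpha I=\frac{2n}{N\alpha^2}\bigl(\Xi(-\alpha)-\Xi(\zeta\alpha)\bigr),\qquad
\Xi(z):=z^2\int_0^1\tau(1-\tau)^2(1+z\tau)^{\frac2N-3}d\tau .
\end{equation}
This derivative is negative at $\alpha=0$ because $\zeta>1$. The substitution $\xi=z\tau$ shows that $\Xi$ is strictly increasing on $[0,\infty)$. Integration gives
\begin{align}
N=2:&\quad\Xi(z)=\frac12-\frac{(1+z)\bigl(3z-(3+z)\log(1+z)\bigr)}{z^2},\notag\\
N=3:&\quad\Xi(r^3-1)=\frac9{20}\,\Theta(r),\qquad\Theta(r):=\frac{(r-1)^2(5r^2+8r+2)}{(r^2+r+1)^2}.\label{eq:Theta}
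\end{align}
Hence $\partial_\alpha I(1,\zeta)\le0$ iff $\zeta\ge\zeta_*$, where $\Xi(\zeta_*)=\Xi(-1)$. This is~\eqref{eq:zetastar}; for $N=3$ note that $\Theta(r)=\Theta(0)$ reduces to $r^2(r^2-2r-5)=0$, so that $r=1+\sqrt6$.
\end{proof}

From here until the end of Section~\ref{sec:opt}, and in the appendix, we assume $1<\zeta\le\zeta_*$, and the above constants refer to $\alpha=\alpha_\zeta$. Define
\[
\Pi:=m-\phi_*\ \text{ on }(x,1),\qquad\Pi:=b\phi_*\ \text{ on }(1,y),\qquad L:=\tfrac12p^2+\Pi .
\]

\begin{lemma}\label{lem:ident}
We have
\begin{equation}\label{eq:ident}
qm=\tfrac32\sigma,\qquad m-(1+b)g=n\sigma,\qquad\int_x^yLr^n\,dr=\int_x^yLr^{n-1}\,dr=\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:sigma} and an integration by parts,
\[
qm-\tfrac32\sigma=-\tfrac12q^3\int_0^1\bigl(\tau(1-\tau)^2\bigr)'\theta\,d\tau=\tfrac12q^3\alpha\,\partial_\alpha I=0 .
\]
Testing the equation for $\phi_*$ with $\phi_*$ gives $\int\Pi r^n=qm-\sigma=\sigma/2$. Hence $\int Lr^n=\sigma$, and $S:=\frac12p^2-\Pi$ satisfies $\int Sr^n=0$. The function $S$ vanishes at $x$ and $y$, jumps by $m-(1+b)g$ at $r=1$, and satisfies $S'=-np^2/r$ elsewhere. Integrating $(r^jS)'$ therefore yields
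\[
m-(1+b)g=\int_x^y(np^2-jS)\,r^{j-1}dr .
\]
The right-hand side is $n\sigma$ for $j=N$ and $n\int Lr^{n-1}$ for $j=n$.
\end{proof}

Two more constants will be needed:
\begin{equation}\label{eq:eps}
\e:=\frac{n\sigma}{1+b},\qquad h_0:=-\frac{3N}{2n(y^N-1)},\qquad\text{so that}\quad m-g=\e(1-h_0).
\end{equation}
The last equality follows from~\eqref{eq:ident} and $q=b(y^N-1)/N$.

\section{The dual problem}\label{sec:dual}

In this section $X$ is a flat torus.

\subsection{A double obstacle problem}

For a measurable set $E$ and $\mu>0$ define
\[
K(E,\mu):=\min\Bigl\{\frac12\int_X|\nabla\phi|^2+\int_E(\mu-\phi)+b\int_{X\setminus E}\phi:\ \phi\in H^1(X),\ 0\le\phi\le\mu\Bigr\}.
\]
We use the following standard facts~\cite[Chapter~IV]{KS80}. Minimisers exist and any two differ by a constant. They belong to $W^{2,\nu}$ for all $\nu<\infty$, hence to $C^{1,\gamma}$ for all $\gamma<1$, with bounds independent of $E$. Among admissible functions they are characterised by
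\begin{equation}\label{eq:obst}
-\Delta\phi=u_\phi-bv_\phi,\qquad u_\phi:=\one_{E\cap\{\phi<\mu\}},\qquad v_\phi:=\one_{\{\phi>0\}\setminus E}.
\end{equation}
We write $Q:=\int u_\phi=b\int v_\phi$.

If $(E,u,v)\in\K_2$ and $\phi$ is a minimiser, then
\begin{equation}\label{eq:weak}
\frac12\Hm{u-bv}\ge\int(u-bv)\phi-\frac12\int|\nabla\phi|^2\ge\mu M-K(E,\mu).
\end{equation}
The difference in the second inequality is $\int_E(1-u)(\mu-\phi)+b\int_{X\setminus E}(1-v)\phi$. Both inequalities are equalities for $(u_\phi,v_\phi)$. Applying~\eqref{eq:weak} to this pair with heights $\mu$ and $\mu'$ gives
\begin{equation}\label{eq:KQ}
K(E,\mu)=\mu Q-\frac12\int|\nabla\phi|^2,\qquad K(E,\mu')\ge K(E,\mu)+(\mu'-\mu)Q .
\end{equation}

\subsection{Stationarity of a worst set}

Our aim is to show that the deficit
\[
D(E,\mu):=K(E,\mu)-\sigma\,(\mu/m)^{3/2}P(E)
\]
is never positive. If the torus is dilated by $\lambda$ and $\mu$ is multiplied by $\lambda^2$, then $D$ is multiplied by $\lambda^{N+2}$.

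\begin{lemma}\label{lem:exist}
If $\sup D>0$, then the supremum is attained.
\end{lemma}

\begin{proof}
Constant test functions and the isoperimetric inequality on $X$ give
\[
K(E,\mu)\le\mu\min(|E|,|X\setminus E|)\le C\mu\min(1,P(E)).
\]
Along a maximising sequence $\mu$ therefore stays in a compact subset of $(0,\infty)$, and $P(E)$ is bounded. The function $K$ is continuous in $\mu$ and satisfies
\begin{equation}\label{eq:lip}
|K(E,\mu)-K(E',\mu)|\le\mu\,|E\triangle E'| .
\end{equation}
Compactness in $BV$ and lower semicontinuity of the perimeter complete the proof.
\end{proof}

\begin{lemma}\label{lem:EL}
Suppose that $(E,m)$ maximises $D$ and that $P(E)>0$. Then $\Sigma:=\partial E$ is a hypersurface of class $C^2$. Let $h$ be the average of its principal curvatures, with $h=1$ for the unit ball. There is a minimiser $\phi$ for $K(E,m)$ such that
\begin{equation}\label{eq:EL}
\phi=g-\e(h-1)\ \text{ on }\Sigma,\qquad Q=qP(E).
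\end{equation}
In particular $h\ge h_0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lip}, $P(E)\le P(E')+(m/\sigma)|E\triangle E'|$ for all $E'$. In dimension $N\le7$ such a set has a boundary of class $C^{1,\gamma}$~\cite[Theorems~21.8 and~28.1]{Mag12}.

The minimisers for $K(E,m)$ form an interval $\phi_0+c$, $0\le c\le c_0$. Let $E_\tau$ be the image of $E$ under the flow of a smooth vector field $Y$, and let $\phi_\tau$ be a minimiser for $K(E_\tau,m)$. Using $\phi_\tau$ as a test function for $E$ we find
\[
K(E_\tau,m)-K(E,m)\ge\int(\one_{E_\tau}-\one_E)\bigl(m-(1+b)\phi_\tau\bigr).
\]
Along a sequence $\tau\downarrow0$ the $\phi_\tau$ converge uniformly to a minimiser $\phi_0+c_Y$. With $\nu$ the outer normal, maximality gives
\[
\int_\Sigma\bigl(m-(1+b)\phi_0\bigr)Y\cdot\nu-\sigma\int_\Sigma\operatorname{div}_\Sigma Y\le(1+b)\,c_Y\int_\Sigma Y\cdot\nu .
\]
The left-hand side is linear in $Y$, so it vanishes whenever $\int_\Sigma Y\cdot\nu=0$. Hence it equals $(1+b)c\int_\Sigma Y\cdot\nu$ for a constant $c$, and the inequality shows that $0\le c\le c_0$. Thus $\phi:=\phi_0+c$ is a minimiser and $n\sigma h=m-(1+b)\phi$ weakly on $\Sigma$. By Schauder theory $\Sigma$ is $C^2$, and by~\eqref{eq:ident} this is the first equation in~\eqref{eq:EL}. The bound $h\ge h_0$ follows from $\phi\le m$ and~\eqref{eq:eps}.

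Finally, maximality in $\mu$ and~\eqref{eq:KQ} give $(\mu-m)Q\le\sigma P(E)\bigl((\mu/m)^{3/2}-1\bigr)$ for all $\mu>0$. Hence $Q=3\sigma P(E)/(2m)=qP(E)$.
\end{proof}

\section{Optimality of spherical monolayers}\label{sec:opt}

\subsection{An estimate along normal rays}

For $h\in\R$ and $a>0$ put
\[
\Lambda(h,a):=\Bigl(\int_0^a(1+ht)^{-n}dt\Bigr)^{-1}\ \text{ if }1+ha>0,\qquad\Lambda(h,a):=0\ \text{ otherwise.}
\]

\begin{lemma}\label{lem:ray}
Let $\omega(t)=\prod_{i=1}^n(1+\kappa_it)$, with all factors positive on $[0,\tau)$, and let $h$ be the average of the $\kappa_i$. Let $\eta$ be Lipschitz, positive on $[0,a)$ and zero on $[a,\infty)$. Let $c>0$ and let $\varphi\ge0$ be Lipschitz on $[0,\tau]$. Then
\[
\int_0^\tau\Bigl(c\eta+\eta'\varphi'-\frac12\varphi'^2\Bigr)\omega\,dt\le\int_0^a\Bigl(c\eta+\frac12\eta'^2\Bigr)(1+ht)_+^n\,dt-\frac12\Lambda(h,a)\bigl(\eta(0)-\varphi(0)\bigr)_+^2 .
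\]
If $h>0$ and equality holds, then $\tau\ge a$ and all $\kappa_i$ equal $h$.
\end{lemma}

\begin{proof}
Write $\omega_h=(1+ht)_+^n$. Since $\kappa\mapsto\kappa/(1+\kappa t)$ is concave, $\omega/\omega_h$ is nonincreasing on $[0,\tau)$; in particular $\omega\le\omega_h$. Let $j=\Lambda(h,a)(\eta(0)-\varphi(0))_+$. Put $\xi=j/\omega_h$ on $[0,a]$ and $\xi=0$ beyond, with $\xi\equiv0$ if $j=0$. Pointwise,
\[
\eta'\varphi'-\tfrac12\varphi'^2\le\tfrac12(\eta'+\xi)^2-\xi\varphi' .
\]
The function $\xi\omega$ is nonnegative and nonincreasing, and $\varphi\ge0$. Integration by parts therefore gives $-\int_0^\tau\xi\omega\varphi'\le j\varphi(0)$. The remaining integrand is nonnegative and vanishes for $t>a$, so
\begin{align*}
\int_0^\tau\Bigl(c\eta+\frac12(\eta'+\xi)^2\Bigr)\omega&\le\int_0^a\Bigl(c\eta+\frac12(\eta'+\xi)^2\Bigr)\omega_h\\
&=\int_0^a\Bigl(c\eta+\frac12\eta'^2\Bigr)\omega_h-j\eta(0)+\frac j2\bigl(\eta(0)-\varphi(0)\bigr)_+ .
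\end{align*}
Adding the two estimates proves the inequality. As $\eta>0$ on $[0,a)$, equality in the last one requires $\tau\ge a$ and $\omega=\omega_h$ on $[0,a)$.
\end{proof}

\subsection{Comparison with the optimal profile}

Set $s:=1/6$ if $N=3$ and $\zeta=\zeta_*$, and $s:=0$ in all other cases. The outer and inner profiles are
\[
\eta_+(t):=\phi_*(1+t)+s\chi(t)\quad(0\le t\le\ell),\qquad\eta_-(t):=m-\phi_*(1-t)\quad(0\le t\le k),
\]
extended by zero. Here $\chi(t):=(\ell-t)/(\ell(1+t))$ is the capacitary potential of the outer layer in three dimensions. Define
\begin{align}
W(h):={}&\int_0^\ell\Bigl(b\eta_++\frac12\eta_+'^2\Bigr)(1+ht)_+^n\,dt+\int_0^k\Bigl(\eta_-+\frac12\eta_-'^2\Bigr)(1-ht)_+^n\,dt\notag\\
&-\frac12\Lambda(h,\ell)\bigl(s+\e(h-1)\bigr)_+^2-\frac12\Lambda(-h,k)\bigl(\e(1-h)\bigr)_+^2 .\label{eq:W}
\end{align}

\begin{lemma}\label{lem:W}
Under the assumptions of Theorem~\ref{th:shell}, $W(1)=\sigma+sq$, and $W(h)<\sigma+sq$ for all $h\ge h_0$ with $h\ne1$.
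\end{lemma}

The proof is given in Appendix~\ref{app:details}.

\begin{prop}\label{prop:main}
Under the assumptions of Theorem~\ref{th:shell}, $D\le0$ on every flat torus. If $D(E,m)=0$ and $P(E)>0$, then $E$ is a union of unit balls, and the concentric open balls of radius $y$ are disjoint.
\end{prop}

\begin{proof}
Let $(E,m)$ be a maximiser of $D$ with $P(E)>0$, and let $\phi$ be as in Lemma~\ref{lem:EL}. With $t$ the distance to $\Sigma$, put
\[
F:=\eta_+(t)\ \text{ in }X\setminus E,\qquad F:=m+s-\eta_-(t)\ \text{ in }E .
\]
Both expressions equal $g+s$ on $\Sigma$, so $F$ is Lipschitz. Testing~\eqref{eq:obst} with $F$ gives
\[
\int\nabla F\cdot\nabla\phi=(m+s)Q-\int u_\phi\,\eta_--b\int v_\phi\,\eta_+ .
\]
Together with~\eqref{eq:KQ} and $\eta_\pm\ge0$ this yields
\begin{equation}\label{eq:test}
K(E,m)+sQ\le\int_X\Bigl(\nabla F\cdot\nabla\phi-\frac12|\nabla\phi|^2\Bigr)+\int_E\eta_-+b\int_{X\setminus E}\eta_+ .
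\end{equation}

Up to a null set, $X$ is the disjoint union of the normal segments $z\pm t\nu(z)$, $z\in\Sigma$, $0<t<\tau_\pm(z)$, along which $t$ is the distance to $\Sigma$. The Jacobian of this parametrisation is $\prod_i(1\pm\kappa_i(z)t)$, where the $\kappa_i$ are the principal curvatures. In~\eqref{eq:test} we drop the part of $|\nabla\phi|^2$ that is transverse to the segments and apply Lemma~\ref{lem:ray} on each of them. Outside we take $(c,\eta,\varphi)=(b,\eta_+,\phi)$, and inside $(1,\eta_-,m-\phi)$. By~\eqref{eq:EL} the difference $\eta(0)-\varphi(0)$ is $s+\e(h-1)$ outside and $\e(1-h)$ inside. Hence, by Lemma~\ref{lem:W},
\[
K(E,m)+sQ\le\int_\Sigma W(h)\le(\sigma+sq)P(E).
\]
Since $Q=qP(E)$, this says that $D(E,m)\le0$.

If $\sup D$ were positive, Lemma~\ref{lem:exist} and a dilation would provide a maximiser of the form $(E,m)$, a contradiction. So $D\le0$.

If $D(E,m)=0$ and $P(E)>0$, then $(E,m)$ is a maximiser and all the above inequalities are equalities. Lemma~\ref{lem:W} gives $h\equiv1$. Lemma~\ref{lem:ray} gives $\kappa_i=1$ and $\tau_+\ge\ell$ almost everywhere on $\Sigma$. So $\Sigma$ consists of unit spheres with $E$ on their inner side, and their outer collars of width $\ell$ do not overlap.
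\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shell}]
Let $(E,u,v)\in\K_2$. After a dilation we may assume that $M=qP(E)$. On a torus, \eqref{eq:weak}, Proposition~\ref{prop:main} and~\eqref{eq:ident} give
\begin{equation}\label{eq:final}
\frac12\Hm{u-bv}\ge mM-K(E,m)\ge(qm-\sigma)P(E)=\frac12\sigma P(E).
\end{equation}
By~\eqref{eq:sigma} this is $\I\ge I(\alpha_\zeta,\zeta)$.

If $X=\R^N$, we place the configuration in a large cubic torus and let $\phi$ be a minimiser for $K(E,m)$ there. Suppose that $\phi(z_0)>0$ and that $B_r(z_0)$ does not meet $E$. The maximum principle for $\phi-b|z-z_0|^2/(2N)$ in $B_r(z_0)\cap\{\phi>0\}$ shows that $br^2\le2Nm$. Thus $\phi=0$ far from $E$, and likewise $\phi=m$ far from the complement of $E$. So $\phi$ or $\phi-m$ is a compactly supported test function on $\R^N$. Therefore~\eqref{eq:weak} and~\eqref{eq:final} also hold for the norm of $\R^N$.

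In the case of equality $D(E,m)=0$, so $E$ is as in Proposition~\ref{prop:main}. By~\eqref{eq:obst} we may take for $\phi$ the sum of the corresponding translates of $\phi_*$. Equality in~\eqref{eq:weak} forces $u=1$ on the inner layers and $v=1$ on the outer layers. These layers already carry the mass $qP(E)=M$, so $u$ and $v$ vanish elsewhere. The converse was shown in Section~\ref{sec:shells}.
\end{proof}

\section{Monotonicity in the block ratio}\label{sec:mono}

Now $X$ is again $\R^N$ or a flat torus. Fix a bounded measurable set $E$ with $M:=|E|>0$. For $1<\lambda<|X|/M$ let
\begin{equation}\label{eq:N}
\Nc(\lambda):=\max_{w\ge0}\Bigl\{2\lambda\int_Ew-2\int_Xw-\int_X|\nabla w|^2\Bigr\}.
\end{equation}
This is the obstacle problem of partial balayage~\cite{Sak82,BKR16,GR18}. It has a unique maximiser $w_\lambda\in C^{1,\gamma}$, which has compact support and is nondecreasing in $\lambda$. The open set $\Omega_\lambda:=\{w_\lambda>0\}$ contains almost all of $E$, and
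\[
-\Delta w_\lambda=\lambda\one_E-\one_{\Omega_\lambda},\qquad|\Omega_\lambda|=\lambda M,\qquad\Nc(\lambda)=\int|\nabla w_\lambda|^2=\lambda\int_Ew_\lambda-\int w_\lambda .
\]
If $(E,u,v)\in\K_1$ and $\lambda\le1+\zeta$, the test function $w_\lambda$ gives
\begin{equation}\label{eq:NK1}
\zeta^2\Hm{u-v/\zeta}\ge\Nc(\lambda).
\end{equation}
For $\lambda=1+\zeta$ equality holds iff $v=\one_{\Omega_\lambda\setminus E}$.

Let $\psi_\lambda\in H^1_0(\Omega_\lambda)$ solve $-\Delta\psi_\lambda=1$, and let $T(\lambda):=\int\psi_\lambda=\int|\nabla\psi_\lambda|^2$ be the torsional rigidity of $\Omega_\lambda$. It is nondecreasing in $\lambda$.

\begin{lemma}\label{lem:repr}
$\displaystyle\Nc(\lambda)=2\lambda^2\int_1^\lambda\frac1{\mu^2}\int_1^\mu\frac{T(\xi)}{\xi^2}\,d\xi\,d\mu$.
\end{lemma}

\begin{proof}
For $\lambda<\mu$ the function $Z:=w_\mu/\mu-w_\lambda/\lambda$ satisfies
\begin{equation}\label{eq:Z}
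-\Delta Z=\frac1\lambda\one_{\Omega_\lambda}-\frac1\mu\one_{\Omega_\mu}.
\end{equation}
It is nonnegative outside $\Omega_\lambda$ and zero outside $\Omega_\mu$. The maximum principle gives
\[
\Bigl(\frac1\lambda-\frac1\mu\Bigr)\psi_\lambda\le Z\le\Bigl(\frac1\lambda-\frac1\mu\Bigr)\psi_\mu .
\]
Moreover $w_\lambda\to0$ in $H^1$ as $\lambda\downarrow1$, by $\int|\nabla w_\lambda|^2\le(\lambda-1)\int w_\lambda$ and the Poincar\'e inequality. Hence $\lambda^{-1}\int w_\lambda=\int_1^\lambda T(\xi)\xi^{-2}d\xi$. Finally, $\Nc$ is a maximum of affine functions of $\lambda$, so $\Nc'=2\int_Ew_\lambda$ almost everywhere. This gives $(\Nc/\lambda^2)'=2\lambda^{-3}\int w_\lambda$.
\end{proof}

\begin{lemma}\label{lem:torsion}
The function $\lambda^{-1-2/N}\,T(\lambda)$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $\lambda<\mu$. Since $|D^2\psi_\mu|^2\ge1/N$, the function $\Psi:=|\nabla\psi_\mu|^2+\frac2N\psi_\mu$ is subharmonic in $\Omega_\mu$. Its integral is $(1+\frac2N)T(\mu)$.

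Let $\delta$ be the distance to $X\setminus\Omega_\mu$. The function $Z$ above is nonnegative, has a bounded Laplacian and vanishes outside $\Omega_\mu$. Harnack's inequality and interior gradient estimates therefore give $Z\le C\delta^2$ and $|\nabla Z|\le C\delta$. Take cut-off functions $0\le\gamma_r\le1$ that vanish for $\delta<r$, equal $1$ for $\delta>3r$, and satisfy $|\nabla\gamma_r|\le C/r$ and $|\Delta\gamma_r|\le C/r^2$. Then
\[
0\le\int\gamma_rZ\,\Delta\Psi=\int\Psi\,\Delta(\gamma_rZ)=\int\gamma_r\Psi\,\Delta Z+O\Bigl(\int_{\{0<\delta<3r\}}\Psi\Bigr).
\]
Letting $r\to0$ and using~\eqref{eq:Z} we find
\[
\int_{\Omega_\mu\setminus\Omega_\lambda}\Psi\ge\Bigl(1-\frac\lambda\mu\Bigr)\Bigl(1+\frac2N\Bigr)T(\mu).
\]
On $\Omega_\mu\setminus\Omega_\lambda$ we have $\psi_\mu=\psi_\mu-\psi_\lambda$, and $\int|\nabla(\psi_\mu-\psi_\lambda)|^2=T(\mu)-T(\lambda)$. By H\"older's inequality and the embedding $H^1\subset L^4$ the left-hand side is at most
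\[
T(\mu)-T(\lambda)+C(\mu-\lambda)^{3/4}\bigl(T(\mu)-T(\lambda)\bigr)^{1/2},
\]
with $C$ bounded as $\mu\downarrow\lambda$. Thus $\lambda T'\ge(1+\frac2N)T$ wherever $T$ is differentiable. Since $\log T$ is nondecreasing, its increments are at least the integrals of its derivative, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:micelle}]
For $\zeta=\zeta_*$ the theorem is contained in Theorem~\ref{th:shell}. Let $\zeta>\zeta_*$ and $(E,u,v)\in\K_1$. For a ball in $\R^N$, $T(\lambda)$ is a multiple of $\lambda^{1+2/N}$ and $\Nc(\lambda)$ is a multiple of $(\lambda-1)^2I(1,\lambda-1)$. If a ratio of two positive functions is nondecreasing, then so is the ratio of their integrals from $1$ to $\lambda$. Applying this twice, we conclude from Lemmas~\ref{lem:repr} and~\ref{lem:torsion} that
\[
\mathcal R(\lambda):=\frac{P(E)^2\,\Nc(\lambda)}{(\lambda-1)^2\,I(1,\lambda-1)\,M^3}
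\]
is nondecreasing. Theorem~\ref{th:shell} with block ratio $\zeta_*$, applied to $(E,\one_E,\one_{\Omega_{1+\zeta_*}\setminus E})$, gives $\mathcal R(1+\zeta_*)\ge1$. Letting $\lambda\uparrow1+\zeta$ in~\eqref{eq:NK1} proves the inequality.

Suppose that equality holds in $\R^N$, and let $\lambda=1+\zeta$. Then $\mathcal R(1+\zeta_*)=\mathcal R(\lambda)=1$, so $E$ is a union of disjoint congruent balls $B_i$ by Theorem~\ref{th:shell}. Let $w_i$, $\Omega_i$ and $\Nc_i$ be the maximiser, its positivity set and the maximum in~\eqref{eq:N} for $B_i$ alone. The equality $\mathcal R(\lambda)=1$ means that $\Nc(\lambda)=\sum_i\Nc_i$. Inserting $\sum_iw_i$ in~\eqref{eq:N} gives
\[
\Nc(\lambda)\ge\sum_i\Nc_i+\sum_{i\ne j}\Bigl(\lambda\int_{B_i}w_j+\int_{\Omega_i}w_j\Bigr).
\]
Hence the balls $\Omega_i$ are disjoint and $w_\lambda=\sum_iw_i$. Equality in~\eqref{eq:NK1} now shows that $v$ is the characteristic function of $\bigcup_i\Omega_i\setminus B_i$.
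\end{proof}

\section{Discussion and conclusions}\label{sec:disc}

\subsection{Comparison with straight layers}

In~\cite{GP09} the two sides of a monolayer are taken symmetric, because an asymmetric monolayer is expected to curve. Theorem~\ref{th:shell} shows, for an asymmetry in the block lengths, that a curved monolayer is indeed optimal, and it gives the curvature. Expanding~\eqref{eq:Xi} for $\zeta\downarrow1$ we find
\[
R\sim\frac{2(3N-2)}{5(\zeta-1)}\Bigl(\frac34d_{uv}\Bigr)^{1/3}.
\]
The last factor is the optimal width $\delta_b$ of~\cite{GP09}. In the physics literature the preference for droplets of one fixed radius in the presence of excess oil and water is derived from bending energies~\cite{Safran}. Here it follows from the mesoscopic model, without any assumption of small curvature.

\subsection{Comparison with the round-cell approximation for melts}

A melt with volume fraction $f$ is a set $E$ in a flat torus with $|E|=f|X|$. It is the element of $\K_1$ with $v=1-u$ and $\zeta=(1-f)/f$, and then $u-v/\zeta=(\one_E-f)/(1-f)$. Evaluating~\eqref{eq:I} at $\alpha=1$ gives the following.

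\begin{corol}\label{cor:melt}
Let $f\le1/(1+\zeta_*)$. On every flat torus, every set of finite perimeter with $|E|=f|X|$ satisfies
\[
P(E)^2\,\Hm{\one_E-f}\ge|E|^3\cdot\begin{cases}f-1-\log f&\text{if }N=2,\\[1mm]\frac95\bigl(2-3f^{1/3}+f\bigr)&\text{if }N=3.\end{cases}
\]
\end{corol}

The right-hand side is the value obtained by replacing the unit cell of a droplet lattice by a ball, as in the calculations of Ohta and Kawasaki~\cite{OK86}. The corollary is an analogue for droplets of free shape of the Lieb-Narnhofer bound for point charges~\cite{LN75}.

\subsection{Comparison with the liquid drop model}

For bounded $E\subset\R^3$ the test function $w_{1+\zeta}/\zeta$ shows that $\Hm{\one_E}\ge\zeta^{-2}\Nc(1+\zeta)$. Letting $\zeta\to\infty$ in $\mathcal R(1+\zeta)\ge1$ gives
\[
P(E)^2\,\Hm{\one_E}\ge\tfrac{18}5\,|E|^3 ,
\]
with equality for balls. So balls minimise the liquid drop energy per unit volume. This question from~\cite{FL15} was answered in~\cite{CG26}, together with the problem at fixed volume. The present proof is different, and shows that the optimality of the ball persists under complete screening by an opposite charge of relative density up to $1/\zeta_*$.

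\subsection{Generalizations and open questions}\label{sec:open}

The threshold $\zeta_*$ is sharp in $\K_2$, since for $\zeta<\zeta_*$ a swollen micelle is better than a solid one. In $\K_1$ the micelle is expected to remain optimal down to $\zeta\approx3.65$ in space, and comparison with the bilayer suggests $\zeta\approx1.82$ in the plane. Our estimate treats each normal ray separately. It therefore cannot tell a ray that ends at a core of homopolymer from one that ends on the medial axis of $E$, and a new idea is needed below $\zeta_*$. Theorem~\ref{th:shell} still bounds the energy in $\K_1$ from below. Numerical evaluation of~\eqref{eq:I} for $N=3$ shows that this bound lies about $2.2\%$ below the energy per unit mass of the bilayer at $\zeta=1.84$, and about $1.4\%$ below that of the micelle at $\zeta=3.8$.

We expect Theorem~\ref{th:shell} to hold also for $N=3$ and $4<\zeta<\zeta_*$, but we have not proved this. The only missing step is a substitute for Lemma~\ref{lem:W}. We also do not describe the minimisers for masses that are not multiples of the optimal one. Finally, a positive surface tension between the V- and 0-phases only increases the energy, so the lower bounds remain valid, but they are then no longer sharp.

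\appendix

\section{Detailed calculations in the proof of Lemma~\ref{lem:W}}\label{app:details}

If $s=0$, the first line of~\eqref{eq:W} equals $\int_x^yL(r)\,(1+h(r-1))_+^n\,dr$, and $W(1)=\sigma$. We call the second line of~\eqref{eq:W}, with its sign reversed, the \emph{gain}. For $s=0$ it is positive whenever $h\ne1$.

\subsection{The case $N=2$}

By~\eqref{eq:ident}, $\int L\,(1+h(r-1))\,dr=\sigma$ for all $h$. It thus suffices to show that
\[
\Gamma(h):=\int_x^yL\,\bigl(-1-h(r-1)\bigr)_+\,dr
\]
is less than the gain. This is clear unless $h>1/k$ or $h<-1/\ell$. Write $z=y^2-1=\zeta\alpha<7.6$. On $[x,1]$ the function $p$ is concave, so $m-g\ge kq/2$. Hence, by~\eqref{eq:eps},
\begin{equation}\label{eq:eps2}
\e\ge\frac{kq}2\cdot\frac z{z+3},\qquad q=\frac\alpha2=\frac{k(1+x)}2 .
\end{equation}

\emph{Let $h>1/k$.} On $[x,1]$ we have $0\le p'\le1$ and $p\le r-x$. Hence $L'=p+pp'\le((r-x)p)'$, and $L\le(r-x)p$. Also $p=\frac12(r-x)(1+x/r)\le\frac12(r-x+xk)$. With $\xi=hk$ this gives
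\[
\Gamma(h)\le\frac{k^3(\xi-1)^4}{24\,\xi^3}+\frac{xk^3(\xi-1)^3}{12\,\xi^2}.
\]
Now use $\xi-1\le k(h-1)$, $(\xi-1)^2/\xi^3\le4/27$ and $(\xi-1)/\xi^2\le1/4$:
\[
\frac{\Gamma(h)}{(h-1)^2}\le k^5\Bigl(\frac1{162}+\frac x{48}\Bigr)\le\frac{k^5(1+x)^2}{135}=\frac{\alpha^2k^3}{135}.
\]
The second inequality is $48x^2-39x+8\ge0$.

For the gain we have $\Lambda(h,\ell)\ge\Lambda(1,\ell)=2/\log(1+z)\ge2\sqrt{1+z}/z$. By~\eqref{eq:eps2} the gain is at least
\[
\frac{\alpha^2k^2}{16}\,\upsilon(z)\,(h-1)^2,\qquad\upsilon(z):=\frac{z\sqrt{1+z}}{(z+3)^2}.
\]
It remains to see that $\upsilon(z)>\frac{16}{135}k$. By~\eqref{eq:Xi} and Jensen's inequality,
\[
\frac{z^2}{12}\ge\Xi(z)=\Xi(-\alpha)\ge\frac{\alpha^2}{12}\Bigl(1-\frac25\alpha\Bigr)^{-2}.
\]
Since $\alpha=k(2-k)$, this gives $z\ge\frac53k$. The derivative $\upsilon'$ has the sign of $6+7z-z^2$, which is positive on $[0,7.6]$. On $(0,\frac53]$ the function $\upsilon(z)/z$ is decreasing and exceeds $\frac1{14}$. Therefore $\upsilon(z)\ge\upsilon(\frac53k)\ge\frac5{42}k>\frac{16}{135}k$.

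\emph{Let $h_0\le h<-1/\ell$.} Then $\xi:=|h|\ell\le3/(y+1)\le3/2$. On $[1,y]$ the function $p$ is convex, and $\Pi\le\frac12p^2$ because $S'\le0=S(y)$. Hence $L\le q^2(y-r)^2/\ell^2$. Using $\ell\le z/2\le8k$ we find
\[
\Gamma(h)\le q^2\ell\,\frac{(\xi-1)^4}{12\,\xi^3}\le\frac{q^2\ell}{648}\le\frac{q^2k}{81}.
\]
On the other hand $\Lambda(-h,k)\ge1/k$, and by~\eqref{eq:eps2}
\[
\e(1-h)\ge\frac{\e y}\ell\ge\frac{kq}2\cdot\frac{y(y+1)}{y^2+2}\ge\frac{kq}3 .
\]
So the gain is at least $q^2k/18$, which exceeds $\Gamma(h)$.

\subsection{The case $N=3$, $1<\zeta\le4$}

Here $\Lambda(h,a)=h+1/a$ when $1+ha>0$. By~\eqref{eq:ident},
\begin{equation}\label{eq:B}
\int_x^yL\,\bigl(1+h(r-1)\bigr)^2dr=\sigma+B\,(h-1)^2,\qquad B:=\int_x^yL\,(r-1)^2dr .
\end{equation}
The gain is at least $\frac12\e^2(h-1)^2y/\ell$ for $h>1$, and at least $\frac12\e^2(h-1)^2x/k$ for $h<1$. We will see that $y\le1/x$, that is $y/\ell\ge1/k$. It therefore suffices to prove
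\begin{equation}\label{eq:goal}
B<\frac{\e^2x}{2k}.
\end{equation}

\emph{The radii.} Let $\alpha_0=1-(4/7)^3$. Then $1+\zeta\alpha_0<(13/8)^3$ and $\Theta(13/8)<0.4<\Theta(4/7)$. So $\partial_\alpha I(\alpha_0,\zeta)>0$, and by convexity $x>4/7$. The radii satisfy $\Theta(x)=\Theta(y)$, and $\Theta$ increases on $[1,\infty)$. From~\eqref{eq:Theta} we compute
\begin{gather*}
\Theta(1/x)-\Theta(x)=\frac{3k^2(1-x^2)}{(1+x+x^2)^2}\ge0,\qquad
\Theta\Bigl(\frac{2+k}{2-k}\Bigr)=\frac{4k^2(60+12k-k^2)}{(12+k^2)^2}\le\frac{k^2(5+k)}3,\\
\Theta(x)-\frac{k^2(5+k)}3=\frac{k^3(1-k)(27-15k+k^3)}{3(1+x+x^2)^2}\ge0 .
\end{gather*}
Hence $(2+k)/(2-k)\le y\le1/x$.

\emph{Lower bound for $\e$.} We have $y^3-1\ge24k/(2-k)^3$ and $m-g=k^2(1+2x)/6$. By convexity, $32k+3(2-k)^3\le25.4$ for $0\le k\le3/7$. So~\eqref{eq:eps} gives
\[
\e\ge\frac{16\,k^3(1+2x)}{3\bigl(32k+3(2-k)^3\bigr)}\ge0.44\,k^3,\qquad\frac{\e^2x}{2k}\ge0.096\,xk^5 .
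\]

\emph{Upper bound for $B$.} Integrating $p$ we find
\begin{equation}\label{eq:L3}
L=(r-x)^2\beta(x/r)\ \text{ on }(x,1),\qquad L=b^2(y-r)^2\beta(y/r)\ \text{ on }(1,y),
\end{equation}
where $\beta(\rho)=\frac16(1+2\rho)+\frac1{18}(1+\rho+\rho^2)^2$. This function is convex, with $\beta(1)=1$, $\beta'(1)=4/3$ and $\beta(4/7)<4/7$. Hence $\beta(\rho)\le\rho$ on $[4/7,1]$, and $\beta(\rho)/\rho$ increases on $[1,\infty)$.

Write $B=B_-+B_+$ for the inner and outer parts, and let $t=|r-1|$. In the inner layer $Lr\le x(k-t)^2$ and $1/r\le1+t/x$, so
\[
B_-\le x\int_0^kt^2(k-t)^2\Bigl(1+\frac tx\Bigr)dt=\frac{(1+x)k^5}{60}.
\]
By~\eqref{eq:ident} the measure $Lrt\,dr$ has the same mass on both layers, and this mass is at most $x\int_0^kt(k-t)^2dt=xk^4/12$. On the outer layer its density with respect to $t(\ell-t)^2dt$ is $b^2r\beta(y/r)$, which decreases in $t$. The mean of $t$ under this measure is therefore at most $2\ell/5$. Jensen's inequality for the concave function $t/r=t/(1+t)$, together with $\ell\le k/x$, gives
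\[
B_+\le\frac{xk^4}{12}\cdot\frac{2\ell}{5+2\ell}\le\frac{xk^5}{6(2+3x)}.
\]
For $x\ge4/7$ we conclude that $B\le(\frac{11}{240}+\frac7{156})\,xk^5<0.091\,xk^5$. This proves~\eqref{eq:goal}.

\subsection{The case $N=3$, $\zeta=\zeta_*$}

Now $x=0$, $k=1$, $\ell=\sqrt6$, $y=1+\sqrt6$, $b=(\sqrt6-2)/18$ and $s=m-g=1/6$. From~\eqref{eq:eps},
\[
h_0=-\frac{\sqrt6-2}8>-\frac1\ell,\qquad\e=\frac{2\ell}{9y}.
\]
For $h\ge h_0$ we thus have $s+\e(h-1)\ge0$ and $\Lambda(h,\ell)=h+1/\ell>0$.

With $r=1+t$, write $b\eta_++\frac12\eta_+'^2=L+sL_1+s^2L_2$, where $L_1=b\chi-p\chi'$ and $L_2=\frac12\chi'^2$. We have $\chi'=-y/(\ell r^2)$ and $(1+ht)^2=r^2+2tr(h-1)+t^2(h-1)^2$. Direct integration over $0<t<\ell$ gives
\[
\begin{array}{lll}
\displaystyle\int L_1r^2=q,&\displaystyle\int2L_1tr=\frac{b\ell^2(1+y)}3=\frac29,&\displaystyle\int L_1t^2=\frac b{9\ell}\bigl(6yA+(y-3)\ell^3\bigr)=:B_1,\\[4mm]
\displaystyle\int L_2r^2=\frac y{2\ell},&\displaystyle\int2L_2tr=\frac12,&\displaystyle\int L_2t^2=\frac\ell{6y},
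\end{array}
\]
where $A=\int_0^\ell t^2/r\,dt=3-\sqrt6+\log y=1.7887\ldots$. The outer part of the gain is
\[
\frac12\Bigl(h+\frac1\ell\Bigr)\bigl(s+\e(h-1)\bigr)^2=\frac{s^2y}{2\ell}+\Bigl(\frac{2s}9+\frac{s^2}2\Bigr)(h-1)+\Bigl(s\e+\frac{\e^2}2\Bigl(h+\frac1\ell\Bigr)\Bigr)(h-1)^2 .
\]
We discard the inner part of the gain and use~\eqref{eq:B}. The terms linear in $h-1$ cancel. We find $W(1)=\sigma+sq$ and
\[
W(h)-\sigma-sq\le\Bigl(B+sB_1+\frac{s^2\ell}{6y}-s\e\Bigr)(h-1)^2 .
\]
By~\eqref{eq:L3}, $L=\frac29r^2$ in the inner layer and $L=b^2\bigl(\frac29r^2+\frac29y^3r^{-1}-\frac12y^2+\frac1{18}y^6r^{-4}\bigr)$ in the outer one. Hence
\[
B=\frac1{135}+b^2\Bigl[\frac29\Bigl(\frac{\ell^3}3+\frac{\ell^4}2+\frac{\ell^5}5\Bigr)+\frac29y^3A-\frac{y^2\ell^3}6+\frac{y^3\ell^3}{54}\Bigr].
\]
The square bracket is less than $7.36$, so $B<0.0121$. Moreover $B_1<0.0495$ and $\ell/(6y)<0.119$. Therefore
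\[
B+sB_1+\frac{s^2\ell}{6y}<0.024<0.026<\frac\ell{27y}=s\e .
\]
This completes the proof of Lemma~\ref{lem:W}.

\begin{thebibliography}{99}

\bibitem{BK16} M.~Bonacini and H.~Kn\"upfer, Ground states of a ternary system including attractive and repulsive Coulomb-type interactions, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~114.

\bibitem{BKR16} M.~Bonacini, H.~Kn\"upfer and M.~R\"oger, Optimal distribution of oppositely charged phases: perfect screening and other properties, \emph{SIAM J. Math. Anal.} 48 (2016), 1128--1154.

\bibitem{CG26} O.~Chodosh and M.~Gianocca, No compromise in the liquid drop model, arXiv:2608.11517 (2026).

\bibitem{CR05} R.~Choksi and X.~Ren, Diblock copolymer/homopolymer blends: derivation of a density functional theory, \emph{Physica D} 203 (2005), 100--119.

\bibitem{DSX} Q.~Du, J.~M.~Scott and Z.~Xu, Ohta-Kawasaki energy for amphiphiles: asymptotics and phase-field simulations, arXiv:2401.05679 (2024).

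\bibitem{FL15} R.~L.~Frank and E.~H.~Lieb, A compactness lemma and its application to the existence of minimizers for the liquid drop model, \emph{SIAM J. Math. Anal.} 47 (2015), 4436--4450.

\bibitem{GP08} Y.~van Gennip and M.~A.~Peletier, Copolymer-homopolymer blends: global energy minimisation and global energy bounds, \emph{Calc. Var. Partial Differential Equations} 33 (2008), 75--111.

\bibitem{GP09} Y.~van Gennip and M.~A.~Peletier, Stability of monolayers and bilayers in a copolymer-homopolymer blend model, \emph{Interfaces Free Bound.} 11 (2009), 331--373.

\bibitem{GR18} B.~Gustafsson and J.~Roos, Partial balayage on Riemannian manifolds, arXiv:1605.03102 (2016).

\bibitem{HK78} E.~Heintze and H.~Karcher, A general comparison theorem with applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 451--470.

\bibitem{KS80} D.~Kinderlehrer and G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

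\bibitem{LN75} E.~H.~Lieb and H.~Narnhofer, The thermodynamic limit for jellium, \emph{J. Stat. Phys.} 12 (1975), 291--310.

\bibitem{Mag12} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{OK86} T.~Ohta and K.~Kawasaki, Equilibrium morphology of block copolymer melts, \emph{Macromolecules} 19 (1986), 2621--2632.

\bibitem{Pol60} G.~P\'olya, Two more inequalities between physical and geometrical quantities, \emph{J. Indian Math. Soc.} 24 (1960), 413--419.

\bibitem{Reg26} D.~Reggiani, Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies, arXiv:2610.08485 (2026).

\bibitem{Safran} S.~A.~Safran, \emph{Statistical Thermodynamics of Surfaces, Interfaces, and Membranes}, Addison-Wesley, 1994.

\bibitem{Sak82} M.~Sakai, \emph{Quadrature Domains}, Lecture Notes in Mathematics 934, Springer, 1982.

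\bibitem{Wei71} H.~F.~Weinberger, Remark on the preceding paper of Serrin, \emph{Arch. Rational Mech. Anal.} 43 (1971), 319--320.

\end{thebibliography}

\end{document}
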